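\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Classification of blocks of $\mathcal{S}$-subcategories]
{Rigidity of parabolic coinvariants and\\ the classification of blocks of
$\mathcal{S}$-subcategories in $\mathcal{O}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivalence, all integral blocks of $\mathcal{S}$-subcategories
in the BGG category $\mathcal{O}$, regular or singular. This solves a problem of
Mazorchuk and Persson Westin, who settled the regular case. On the way we determine
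all graded isomorphisms between cohomology rings of partial flag varieties.
In type $A$ this confirms a conjecture of Hoffman and Homer.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The {\em $\cS$-subcategories} of \cite{FKM} are Serre quotients of the BGG category
$\mathcal{O}$ which are governed by properly stratified algebras. An integral block
$\cS(W,S,G)$ of such a category depends on a Weyl group $W$ and two standard parabolic
subgroups: the singularity $S$, and the group $G$ which defines the quotient.
Mazorchuk and Persson Westin \cite[Problem~5]{MP} asked when two such blocks are
equivalent. The answer was known in two boundary cases: for trivial $G$ by
Coulembier \cite{Co}, and for trivial $S$ by \cite[Theorem~6]{MP}. Both proofs use
the fact that the category remembers the Bruhat order on its simple objects.
For general triples this order, even with the weights introduced in \cite{MP}, is
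too coarse an invariant.

Our main result, Theorem~\ref{main} in Subsection~\ref{s2.2}, solves the problem for
all triples. Apart from isomorphisms of triples, there are only two sources of
equivalences: three foldings of Coxeter graphs and, when $G=W$, conjugation of $S$.

The proof rests on a second result, Theorem~\ref{rigid} in Subsection~\ref{s3.1}.
It concerns the algebra of $S$-invariants in the coinvariant algebra of $W$, that
is, the cohomology of a partial flag variety. Up to the same foldings, every graded
isomorphism between two such algebras comes from a similarity of reflection
representations. For automorphisms, results of this kind are due to Papadima
\cite{Pa1} for full flag varieties and to Hoffman \cite{Ho} for Grassmannians.
Duan, Huang and Zhao \cite{DHZ} recently treated self-maps of non-zero degree for
maximal parabolic subgroups of all types. For partial flag varieties of type $A$,
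the description of the automorphisms was conjectured in \cite{HH}, and Mandal
\cite{Ma} recently classified the rational cohomology rings up to graded isomorphism.

To prove Theorem~\ref{rigid}, we drop the defining relation of highest degree. This
gives a canonical deformation of the algebra into the functions on the orbit of an
eigenvector of a Coxeter element. For Grassmannians it is the quantum cohomology,
and Lin \cite{Li} used it to study endomorphisms. Our key observation is that the
deformation remembers the length function. The Schubert classes can then be
recovered by interpolation, in the manner of \cite{KT}. We also use the hyperplane
arrangement in degree one, an idea from \cite{HH}, and Coulembier's classification
of Bruhat orders on parabolic quotients. The group $G$ is recovered in
Section~\ref{s4} by induction on the rank.

In Section~\ref{s5} we extend the classification to reducible $W$ and return to the
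questions of \cite[Subsection~3.6]{MP}. We solve Problem~12 there, show that two
blocks of type $A_3$ which were expected to be equivalent are not, and disprove
Conjecture~13.

\section{$\cS$-subcategories in $\mathcal{O}$}\label{s2}

\subsection{Setup}\label{s2.1}

Let $W$ be a Weyl group of rank $n$ acting on a Euclidean space $V$. It is irreducible
unless stated otherwise. We regard $W$ as a Coxeter group, so $B_n=C_n$, and take
its root system $\Phi$ to consist of unit vectors. Fix a simple system $\Pi$. Its
elements are the {\em nodes} of the Coxeter graph, numbered as in Bourbaki. A node
$i$, viewed as a vector, is written $\alpha_i$, and $\{\omega_i\}$ is the dual basis.
Put $\hat{k}=\Pi\setminus\{k\}$. For $D\subset\Pi$, we have the parabolic subgroup
$W_D$, its roots $\Phi_D$, and the set $W^D$ of shortest representatives for $W/W_D$.
A node $a$ is a {\em descent} of $w$ if $s_aw<w$. Throughout,
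\[
S=W_J,\qquad G=W_I,\qquad K=\Pi\setminus J,\qquad M=\Pi\setminus I.
\]
Primed symbols refer to a second set of such data. Equivalences are $\bC$-linear.

Let $\chi$ be an integral dominant weight with dot-stabilizer $S$. For $w\in W^J$,
let $P_w$ be the projective cover of $L(w\cdot\chi)$ in $\mathcal{O}$. The block
$\cS(W,S,G)$ is the Serre quotient of $\mathcal{O}_\chi$ which retains the simples
$L(w\cdot\chi)$ with $w$ maximal in $GwS\cap W^J$. Equivalently, it is the category
of modules over $\mathrm{End}(\bigoplus P_w)^{\mathrm{op}}$, the sum being over these
$w$. Two triples are {\em isomorphic} if an isomorphism of Coxeter graphs maps $J$ to
$J'$ and $I$ to $I'$. Isomorphic triples give equivalent blocks, see
\cite{So} and \cite[Subsection~3.2]{MP}. For $S=W$ we get the category of vector
spaces, so we assume $S\neq W$.

\subsection{The classification}\label{s2.2}

Call $(W,S)$ {\em folded} if it appears in the left half of the following table. In
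rank two, either node may be numbered $1$.
\[
\begin{array}{cc|ccl}
W&K&\tilde W&\tilde K&\varpi:\tilde\Pi\to\Pi\\\hline
B_n,\ n\geq2&\{1\}&A_{2n-1}&\{1\}&i\mapsto\min(i,2n-i)\\
G_2&\{1\}&A_5&\{1\}&1,3,5\mapsto1;\ \ 2,4\mapsto2\\
B_n,\ n\geq3&\{n\}&D_{n+1}&\{n+1\}&i\mapsto\min(i,n)
\end{array}
\]
In this case the {\em unfolding} of $(W,S,G)$ is the triple determined by $\tilde W$,
$\tilde K$ and $\tilde I=\varpi^{-1}(I)$. Every other triple is its own unfolding.

\begin{theorem}\label{main}
Let $W$ and $W'$ be irreducible, $S\neq W$ and $S'\neq W'$. Then
$\cS(W,S,G)\cong\cS(W',S',G')$ if and only if, after both triples are replaced by
their unfoldings, one of the following holds.
\begin{enumerate}[$($a$)$]
\item The two triples are isomorphic.
\item $G=W$, $G'=W'$, and some isomorphism of Coxeter groups $W\to W'$ maps $S$ to
a conjugate of $S'$.
\end{enumerate}
\end{theorem}

The proof is completed in Subsection~\ref{s4.4}. We will use the following form of
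\cite[Theorems~1 and~2]{Co}:
\begin{itemize}
\item[(Co)] If $W^J\cong W'^{J'}$ as posets but the pairs $(W,S)$ and $(W',S')$ are
not isomorphic, then one of the pairs is folded, and $W$ and $W'$ have different types.
\end{itemize}

\subsection{Schubert classes}\label{s2.3}

Let $R$ be the algebra of polynomial functions on $V_{\bC}$, with $V$ placed in degree
$1$ via the inner product. Let $f_1,\dots,f_n$ be basic $W$-invariants, ordered by
degree, and put
\[
\tC=R/(f_1,\dots,f_n),\qquad \tC^J=\tC^{W_J}=R^{W_J}/(f_1,\dots,f_n).
\]
The degree one part of $\tC^J$ is the complexification of
$V^J=\sum_{k\in K}\mathbb{R}\omega_k$. Put $V^J_+=\sum_{k\in K}\mathbb{R}_{>0}\omega_k$,
and write $\bar\alpha$ for the linear form $(\alpha,{}_-)$ on $V^J$.

For nodes $a$ and $k$, let $p(a,k)=s_a\cdots s_k\in W^{\hat k}$ be the product of the
simple reflections along the path from $a$ to $k$. An element $w\in W^J$ has $a$ in
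its support if and only if $w\geq p(a,k)$ for some $k\in K$.

The Schubert classes $\sigma_w$, where $w\in W^J$, form a basis of $\tC^J$, with
$\deg\sigma_w=\ell(w)$. Up to scalars they depend only on $(W,\Pi)$. Put
\[
\cI_w=\mathrm{span}\{\sigma_y\,:\,y\in W^J,\ y\geq w\}.
\]
This is an ideal whose lowest degree part is $\bC\sigma_w$. We use three standard
facts, see \cite{BGG,BH,KK}.
\begin{itemize}
\item[(S1)] For $\lambda\in V^J_+$, the product $\lambda\sigma_w$ is a combination,
with strictly positive coefficients, of the $\sigma_y$ with $y\in W^J$ covering $w$.
\item[(S2)] For $D\subset\Pi$, the quotient of $\tC^J$ by the span of all $\sigma_w$
with $w\notin W_D$ is the analogous algebra $\tC^J_D$ of the pair $(W_D,W_{J\cap D})$.
Its top degree is $d=|\Phi_D^+\setminus\Phi_J|$. For $\lambda\in V^J$, the image of
$\lambda^d$ is $\pi_D(\lambda)$ times a fixed non-zero element, where
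$\pi_D=\prod_{\alpha\in\Phi_D^+\setminus\Phi_J}\bar\alpha$.
\item[(S3)] Let $k\in K$, and write the elements of $W^J$ as $\eta y$ with
$\eta\in W^{\hat k}$ and $y\in W_{\hat k}$. The ideal $\tC^{\hat k}_{\geq m}\tC^J$ is
spanned by the $\sigma_{\eta y}$ with $\ell(\eta)\geq m$. The associated graded algebra
of this filtration is $\tC^{\hat k}\otimes\tC^J_{\hat k}$, and $\sigma_{\eta y}$ has
leading term $\sigma_\eta\otimes\sigma_y$.
\end{itemize}
By (S3), the lowest non-zero piece of $\mathrm{gr}\,\cI_{\eta y}$ is
$\sigma_\eta\otimes\cI_y$, and $\cI_\eta$ is generated by elements of $\tC^{\hat k}$.

For $N\subset\Pi$, let $Y_N$ be the set of $w\in W^J$ all of whose descents lie in $N$,
and put
\[
\cF(N)=\{\cI_w\,:\,w\in Y_N\}.
\]
Thus $Y_M$ is the set of shortest representatives for $G\backslash W/S$. Note that,
for $k\in K$, we have $p(a,k)\in Y_N$ if and only if $a\in N$.

\subsection{From categories to ideals}\label{s2.4}

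Let $Q$ be the antidominant projective in $\mathcal{O}_\chi$. We recall Soergel's
theorems, see \cite{So} and \cite[Section~3]{BGS}. We have $\mathrm{End}(Q)=\tC^J$, and
$\mathbb{V}=\mathrm{Hom}(Q,{}_-)$ is fully faithful on projectives. Moreover,
$\mathbb{V}P_w\cong IH^*(X_w)$, where $X_w$ is the Schubert variety in the partial flag
variety of the Langlands dual group whose cohomology is $\tC^J$. Since $H^*(X_w)$
embeds into $IH^*(X_w)$, see \cite{BE}, the annihilator of $\mathbb{V}P_w$ is
\[
\mathcal{A}_w=\mathrm{span}\{\sigma_y\,:\,y\not\leq w\}.
\]

\begin{lemma}\label{ideals}
An equivalence $\cS(W,S,G)\cong\cS(W',S',G')$ induces an algebra isomorphism
$\tC^J\to\tC'^{J'}$ which maps $\cF(M)$ onto $\cF'(M')$. Here $W$ and $W'$ may be reducible.
\end{lemma}

\begin{proof}
The image of $Q$ in $\cS(W,S,G)$ is projective and injective, and every $P_w$ embeds
into a direct sum of copies of $Q$. So $Q$ is the only indecomposable
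projective-injective object, and the equivalence maps it to $Q'$. We obtain an
isomorphism $\tC^J\to\tC'^{J'}$ which matches the modules $\mathbb{V}P_w$, for $w$
maximal in its double coset, with their primed analogues. Hence it matches the
corresponding ideals $\mathcal{A}_w$. Their inclusions determine the Bruhat order on
double cosets. For $x\in Y_M$, the ideal $\cI_x$ is the intersection of those
$\mathcal{A}_w$ for which the double coset of $w$ does not lie above that of $x$.
The claim follows.
\end{proof}

\begin{lemma}\label{unfold}
A triple and its unfolding define equivalent blocks.
\end{lemma}

\begin{proof}
The embedding $W\to\tilde W$, $s_i\mapsto\prod_{\varpi(j)=i}s_j$, identifies the posets
$W/S$ and $\tilde W/\tilde S$, and it identifies $G$-orbits with $\tilde G$-orbits.
This is immediate on the chains of the first two rows of the table, and on sign
vectors in the third row. It remains to identify the modules $\mathbb{V}P_w$.

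In the first two rows, both algebras are $\bC[x]/(x^{|W/S|})$ by (S1). The indecomposable
module $\mathbb{V}P_w$ is determined by its annihilator $(x^{\ell(w)+1})$. In the third
row, the two flag varieties are the maximal orthogonal Grassmannians of $SO_{2n+1}$
and $SO_{2n+2}$. They are isomorphic, and they have the same Schubert varieties.
\end{proof}

\section{Isomorphisms between algebras of parabolic invariants}\label{s3}

\subsection{The rigidity theorem}\label{s3.1}

\begin{theorem}\label{rigid}
Assume that neither $(W,S)$ nor $(W',S')$ is folded. Then every isomorphism
$\tC^J\to\tC'^{J'}$ of graded algebras is induced by a linear map $tg$, where
$t\in\bC^\times$ and $g:V\to V'$ is an isometry with $gWg^{-1}=W'$ and $gSg^{-1}=S'$.
\end{theorem}

The algebra of a folded pair is that of its unfolding, so the hypothesis loses
nothing. The proof occupies the rest of this section.

\subsection{A canonical deformation}\label{s3.2}

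Let $h$ be the Coxeter number of $W$. Then $\deg f_n=h$. The other $f_i$ have degree
less than $h$, and so do the generators of the polynomial algebra $R^{W_J}$, since
$J\neq\Pi$. Put
\[
\hat\tC=R^{W_J}/(f_1,\dots,f_{n-1}),\qquad
Z=\{v\in V_{\bC}\,:\,f_1(v)=\dots=f_{n-1}(v)=0\}.
\]
The algebra $\hat\tC$ is free over $\bC[f_n]$. The set $Z$ is the $W$-orbit of the
$e^{2\pi i/h}$-eigenline of a Coxeter element, and its non-zero vectors are regular,
see \cite{Ko} and \cite[Sections~3.16--3.19]{Hu}.

Let $0\neq v\in Z$. By regularity, sending $f$ to the function $w\mapsto f(w^{-1}v)$
identifies $\hat\tC/(f_n-f_n(v))$ with the algebra of all functions on $W^J$. Let $F_m$
be the space of functions coming from polynomials of degree at most $m$. Then
$\mathrm{gr}\,F=\tC^J$.

\begin{lemma}\label{lift}
Let $\varphi:\tC^J\to\tC'^{J'}$ be a graded isomorphism. There are $v\in Z$ and $v'\in Z'$
with strictly dominant real parts, and a bijection $\beta:W^J\to W'^{J'}$, such that
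transport of functions along $\beta$ maps each $F_m$ onto $F'_m$ and induces $\varphi$ on
the associated graded algebras. Moreover,
\begin{equation}\label{e1}
(w\lambda,v)=(\beta(w)\varphi(\lambda),v')\qquad\text{for all }w\in W^J,\ \lambda\in V^J.
\end{equation}
\end{lemma}

\begin{proof}
The Hilbert polynomial of $\tC^J$ is $\prod_i(1-q^{\deg f_i})/\prod_i(1-q^{e_i})$ with all
$e_i<h$. So $h$ is the largest order of a root of unity among its zeros, and $h=h'$.

Lift $\varphi$ to a graded homomorphism of the polynomial algebras. For degree reasons,
it induces a homomorphism $\hat\varphi:\hat\tC\to\hat\tC'$. These algebras are generated
in degrees less than $h$, where they coincide with $\tC^J$ and $\tC'^{J'}$. Hence the
analogous lift of $\varphi^{-1}$ is inverse to $\hat\varphi$. As $f_n$ spans the kernel of
$\hat\tC\to\tC^J$ in degree $h$, we have $\hat\varphi(f_n)=cf'_{n'}$ with $c\neq0$.

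Choose non-zero $v\in Z$ and $v'\in Z'$ with $f_n(v)=cf'_{n'}(v')$. This equality survives
multiplication of both vectors by a common scalar, and also the action of $W\times W'$.
As both vectors are regular, we can thus make their real parts strictly dominant. Now
$\hat\varphi$ induces a filtered isomorphism of the two algebras of functions. It comes
from a bijection $\beta$, which has the required properties.
\end{proof}

The next lemma lets us pass from ungraded to graded isomorphisms. Statements on
derivations like the one in its proof go back to \cite{ST,Pa2}.

\begin{lemma}\label{graded}
Let $A=\bigotimes A_i$ and $A'=\bigotimes A'_j$ be tensor products of algebras of the form
$\tC^J$, with $W$ irreducible and $J\neq\Pi$. Every algebra isomorphism $\varphi:A\to A'$
maps $A_{\geq m}$ onto $A'_{\geq m}$. The graded isomorphism $\mathrm{gr}\,\varphi$ maps each
$A_i$ onto some $A'_j$.
\end{lemma}

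\begin{proof}
We first show that a homogeneous derivation $\partial$ of $\tC^J$ of degree at most $0$ is
a multiple of the Euler derivation. Lift $\partial$ to $R^{W_J}$. For degree reasons, the
lift descends to $\hat\tC$ and sends $f_n$ to a scalar multiple of $f_n$. Subtracting a
multiple of the Euler derivation, we may assume $\partial f_n=0$. Then $\partial$ descends to
$\hat\tC/(f_n-c)$ for each $c\neq0$. There it vanishes, since this algebra is a product of
copies of $\bC$. As $\hat\tC$ is free over $\bC[f_n]$, we get $\partial=0$.

Let $E_i$ be the Euler derivation of $A_i$. The derivations of $A$ are generated, as an
$A$-module, by those of the factors. Therefore
$\varphi^{-1}E'_j\varphi=\sum_ic_{ji}E_i+\partial_j$, where $\partial_j$ strictly raises the total
degree. Comparing joint spectra, we see that the matrix $(c_{ji})$ maps the set of
multidegrees of $A$ onto that of $A'$. By symmetry it is square and invertible. These sets
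generate the monoid $\mathbb{Z}_{\geq0}^r$, so $(c_{ji})$ is a permutation matrix.

Thus $\varphi^{-1}(\sum E'_j)\varphi$ is $\sum E_i$ plus a map which raises degrees, and the sum
of its eigenspaces for the eigenvalues $\geq m$ is $A_{\geq m}$. This proves the first
claim. The second follows because $\mathrm{gr}\,\varphi$ intertwines the $E_i$ with the $E'_j$.
\end{proof}

If $\varphi$ maps a homogeneous ideal onto a homogeneous ideal, then so does
$\mathrm{gr}\,\varphi$, with the same image.

\subsection{Recovering the Schubert basis}\label{s3.3}

Call a graded isomorphism $\varphi$ {\em positive} if $\varphi(\lambda)\in V'^{J'}_+$ for some
$\lambda\in V^J_+$.

\begin{proposition}\label{schubert}
If $\varphi$ is positive, then the bijection $\beta$ of Lemma~\ref{lift} is an isomorphism of
Bruhat orders, and $\varphi(\sigma_w)\in\bC\sigma'_{\beta(w)}$ for all $w\in W^J$.
\end{proposition}

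\begin{proof}
Specializing the equivariant Schubert classes of \cite{KK} at $v$, we get functions
$\xi^w\in F_{\ell(w)}$ with leading term $\sigma_w$ such that $\xi^w(y)=0$ unless $y\geq w$. The
value $\xi^w(w)$ is a product of roots evaluated at $v$, so it is non-zero. The $\xi^w$ with
$\ell(w)\leq m$ form a basis of $F_m$.

Put $\tau(w)=\mathrm{Re}(w\lambda,v)$, with $\lambda$ as in the definition of positivity. Since
$\mathrm{Re}\,v$ is strictly dominant, $x<y$ implies $\tau(x)>\tau(y)$. We claim that
\begin{equation}\label{e2}
\ell(y)=\min\{m\,:\,\text{some }f\in F_m\text{ is non-zero at }y
\text{ and zero at all }x\text{ with }\tau(x)>\tau(y)\}.
\end{equation}
The function $\xi^y$ has these properties for $m=\ell(y)$. Conversely, suppose that
$f=\sum c_x\xi^x$ lies in $F_m$, where $m<\ell(y)$, and vanishes at all $x<y$. By triangularity,
$c_x=0$ for all $x<y$. Also $c_y=0$, and hence $f(y)=0$. This proves \eqref{e2}.

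The same formula holds on the primed side, with $\varphi(\lambda)$ and $v'$. By \eqref{e1}, the
map $\beta$ preserves $\tau$, so it preserves the length. By triangularity again, $\xi^w$ spans
the space of all $f\in F_{\ell(w)}$ which vanish at every $x\neq w$ with $\ell(x)\leq\ell(w)$.
Hence $\beta$ transports $\xi^w$ to a multiple of $\xi'^{\beta(w)}$, and
$\varphi(\sigma_w)\in\bC\sigma'_{\beta(w)}$. By (S1), the map $\beta$ preserves covering relations.
\end{proof}

\subsection{Positive automorphisms}\label{s3.4}

\begin{lemma}\label{rankone}
Let $K=\{k\}$, and exclude the case $W=B_3$, $k=3$. For a positive automorphism $\varphi$ of
$\tC^J$, the permutation $\beta$ is induced by a graph automorphism fixing $k$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$ and $\varphi(\omega_k)=\omega_k$. Let $\Pi=\Pi_+\sqcup\Pi_-$ be the bipartition
of the graph, and let $(c_i)$ be the positive eigenvector of the Gram matrix of $\Pi$.
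We use the following facts on the Coxeter plane, see \cite[Section~3.17]{Hu}. It meets
the dominant chamber in the sector spanned by the two vectors
$\sum_{i\in\Pi_\pm}c_i\omega_i$, which have equal length and form the angle $\pi/h$. Its stabilizer
in $W$ permutes its sectors transitively. Finally, $Z$ is the orbit of the isotropic lines
in its complexification. As $\mathrm{Re}\,v$ is strictly dominant, it follows that
\[
(\alpha_i,v)=c_i\varepsilon_\pm\quad\text{for }i\in\Pi_\pm,\qquad\text{where }
|\varepsilon_+|=|\varepsilon_-|\text{ and }\varepsilon_+/\varepsilon_-\notin\mathbb{R}.
\]
The same holds for $v'$.

If $y=s_\gamma x$ covers $x$ in $W^J$, with $\gamma\in\Phi^+$, then $(x\omega_k-y\omega_k,v)$ is a positive
multiple of $(\gamma,v)$. It lies in the cone spanned by $\varepsilon_+$ and $\varepsilon_-$, and it lies on
the boundary exactly when $\gamma$ is simple. Both boundary rays occur, as the elements
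$p(a,k)$ show. By \eqref{e1}, the cones for $v$ and $v'$ coincide, and $\beta$ preserves the
covers of the form $x<s_ax$. The cover $e<s_k$ gives $(\alpha_k,v)=(\alpha_k,v')$, and so $v=v'$.

Suppose $\beta\neq\mathrm{id}$, and let $w$ be a shortest element moved by $\beta$. Let $a$ be a
descent of $w$ and put $x=s_aw$. Then $\beta(w)=s_bx$ with $b\neq a$. By \eqref{e1}, the nodes $a$
and $b$ lie in the same part of $\Pi$, so $s_a$ and $s_b$ commute, and
\begin{equation}\label{e3}
(x\omega_k,\alpha_a)\,c_a=(x\omega_k,\alpha_b)\,c_b.
\end{equation}
If $w$ had a second descent $d$, we would similarly get $\beta(w)=s_{d'}s_dw$. Then
$s_bs_a=s_{d'}s_d$, so $d=b$ and $\ell(\beta(w))=\ell(w)-2$, which is absurd. Hence $w$ has only one
descent, and by symmetry so does $\beta(w)$. In particular, no reduced word of either element
begins with the longest element of a parabolic subgroup of rank two.

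Clearly $x\neq e$. Each descent of $x$ must be adjacent to both $a$ and $b$, so $x$ has a unique
descent $r$. We claim that $x=p(r,k)$. Let $r=r_0,r_1,r_2,\dots$ be the letters of a reduced
word of $x$. Then $r_1$, if present, is adjacent to $r$.
\begin{itemize}
\item If $W$ is simply laced, then $r_1\neq a,b$. So $r$ is trivalent and $r_1$ is its third neighbor.
\item Otherwise, after possibly swapping $a$ and $b$, we have $r_1=a$, the edge between $r$ and $a$
is double, and $r_2\neq r$.
\end{itemize}
In both cases $r_1$ does not depend on the word, so $s_rx$ has a unique descent. Inductively,
uniqueness of descents forces $r_{i+1}$ to be adjacent to $r_i$ and different from $r_{i-1}$.
This proves the claim.

Assume that $W$ is $B_n$ or $F_4$, and let $m_{ij}$ be the order of $s_is_j$. If $r=k$, then \eqref{e3}
reads $\cos(\pi/m_{ra})c_a=\cos(\pi/m_{rb})c_b$. If $r_1=a$, it reads $c_a=\sqrt2\,c_b$. The
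eigenvectors for the two types are
\[
\big(\sin\tfrac{\pi}{2n},\sin\tfrac{2\pi}{2n},\dots,\sin\tfrac{(n-1)\pi}{2n},\tfrac1{\sqrt2}\big)
\qquad\text{and}\qquad\big(1,\,2\cos\tfrac\pi{12},\,2\cos\tfrac\pi{12},\,1\big).
\]
The only solution is $W=B_3$ and $a=k=3$, which is excluded.

So $W$ is simply laced, and \eqref{e3} reads $c_a=c_b$. Along a leg of the graph, numbered from its
end, $c_i$ is proportional to $\sin(i\pi/h)$. In types $D$ and $E$ this increases strictly up to the
trivalent node, so there $r$ must be trivalent. In all cases, the components of $\hat r$ containing
$a$ and $b$ are therefore paths. For such a component with $i$ nodes,
$c_a/c_r=\sin(i\pi/h)/\sin((i+1)\pi/h)$, and this ratio determines $i$. Hence a graph automorphism
swaps the two components. It fixes $k$, exchanges $w=p(a,k)$ with $\beta(w)=p(b,k)$, and fixes all
other elements of $W^J$ of length at most $\ell(w)$. Composing $\varphi$ with it and repeating the
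argument, we reach $\beta=\mathrm{id}$.
\end{proof}

In the excluded case, the only non-trivial automorphism of the poset $W^J$ exchanges $s_1s_2s_3$
and $s_3s_2s_3$.

\begin{proposition}\label{aut}
If $(W,S)$ is not folded, then every positive automorphism $\varphi$ of $\tC^J$ is induced by a
graph automorphism preserving $J$, followed by a scalar.
\end{proposition}

\begin{proof}
For $k\in K$, write $\beta(s_k)=s_{k'}$. By (S1), the classes $\sigma_w$ occurring in the powers of
$\omega_k$ are exactly those with $w\in W^{\hat k}$. Hence $\varphi$ restricts to a positive isomorphism
$\tC^{\hat k}\to\tC^{\hat k'}$. By (Co) and Lemma~\ref{rankone}, the restriction of $\beta$ to $W^{\hat k}$ is
induced by a graph automorphism $\delta_k$, unless $W=B_3$ and $k=3$.

As $(W,S)$ is not folded, we can fix $k\in K$ outside this exception. For $j\in K$, the least element
of $W^{\hat k}$ above $s_j$ is $p(j,k)$, so $\delta_k(j)=j'$. Thus $\delta_k$ preserves $J$. Composing with
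its inverse, we may assume that $\beta$ fixes $W^{\hat k}$ pointwise and fixes all $s_j$ with $j\in K$.

Let $j\in K\setminus\{k\}$. Then $\delta_j$ fixes both $j$ and $k$. If $\delta_j\neq\mathrm{id}$, its fixed nodes
form a path ending at the trivalent node. Take an end node $a$ moved by $\delta_j$. Then $p(a,j)$ is
comparable with $p(a,k)$, while its image $p(\delta_j(a),j)$ is not. This is impossible. The exchange
for $W=B_3$ and $j=3$ is ruled out in the same way, with $a=1$. So $\beta$ fixes every $W^{\hat j}$
pointwise, and $\beta=\mathrm{id}$ by Deodhar's criterion \cite[Theorem~2.6.1]{BB}.

Now $\varphi$ is diagonal in the basis $\{\omega_k\}$ of $V^J$, with positive entries. By (S2), it permutes
the hyperplanes $\ker\bar\alpha$. So some power of it preserves $\ker\bar\theta$, where $\theta$ is a root
of full support, and this power is a scalar on $V^J$. Hence $\varphi$ itself acts on $V^J$ as a scalar $t$.
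For $\lambda\in V^J_+$, every $\sigma_w$ of degree $m$ occurs in $\lambda^m$. Therefore $\varphi(\sigma_w)=t^{\ell(w)}\sigma_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}.]
Let $\varphi$ be a graded isomorphism. By (S2), in degree one it matches the linear factors of
$\pi_\Pi$ with those of $\pi'_{\Pi'}$, up to complex scalars. The forms $\bar\alpha_k$, where $k\in K$, are a
basis, and $\bar\theta$ is a combination of them with all coefficients positive. So the scalars attached
to these $|K|+1$ forms have real ratios. After rescaling, we may thus assume that $\varphi$ maps $V^J$
onto $V'^{J'}$.

Take $\lambda\in V^J_+$. Then $\pi'_{\Pi'}(\varphi(\lambda))\neq0$, so the stabilizer of $\varphi(\lambda)$ is exactly
$S'$. Choose $u\in W'$ such that $u\varphi(\lambda)$ is dominant. If $|K|=1$, we rescale so that $u=e$.
Then $uS'u^{-1}=W'_{J''}$ for some $J''\subset\Pi'$, and $u\varphi:\tC^J\to\tC'^{J''}$ is positive. The pair
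$(W',W'_{J''})$ is not folded, because folded pairs have $|K|=1$. By Proposition~\ref{schubert} and (Co),
it is isomorphic to $(W,S)$. Now apply Proposition~\ref{aut}.
\end{proof}

\section{Recovering the triple}\label{s4}

\subsection{Two simple systems}\label{s4.1}

In Subsections~\ref{s4.1}--\ref{s4.3}, $\Pi$ and $\Pi'$ are two simple systems in the same irreducible
root system $\Phi$, and both contain $J$ as a proper subset. They give two Schubert bases of the same
algebra $\tC^J$. We say that $N\subset\Pi$ {\em matches} $N'\subset\Pi'$ if $\cF(N)=\cF'(N')$. In this case,
equality of ideals defines an isomorphism of posets $Y_N\to Y'_{N'}$, and corresponding Schubert classes
are proportional. The empty set matches only the empty set.

\begin{proposition}\label{match}
Assume that some non-empty $M\subset\Pi$ matches some $M'\subset\Pi'$. Then there is an isomorphism of
Coxeter graphs $\delta:\Pi\to\Pi'$ such that $\delta(J)=J$, and $\delta(N)=N'$ whenever $N$ matches $N'$.
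\end{proposition}

\subsection{A common fundamental weight}\label{s4.2}

\begin{lemma}\label{ray}
Under the hypothesis of Proposition~\ref{match}, there are $k\in K$ and $k'\in K'$ with
$\omega_k\in\mathbb{R}\omega'_{k'}$ and with the following property:
\begin{itemize}
\item[(P)] if $M$ lies in a component of $\hat k$ which meets $K$, then the path from some node of $M$
to $k$ has only simple edges.
\end{itemize}
\end{lemma}

\begin{proof}
For $N\subset\Pi$, let $K(N)$ be the set of $k\in K$ such that the path from some node of $N$ to $k$ meets
$K$ only in $k$. For $\alpha\in\Phi^+\setminus\Phi_J$, we claim that
\begin{equation}\label{e4}
\bar\alpha\text{ divides }\pi_\Pi/\pi_{\Pi\setminus N}\quad\Longleftrightarrow\quad
\text{the support of }\alpha\text{ meets }K(N).
\end{equation}
The left side says that $\bar\alpha$ is proportional to $\bar\gamma$ for a root $\gamma$ whose support meets $N$.
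This implies the right side, as supports are connected. Conversely, let $\gamma$ be the $W_J$-dominant
conjugate of $\alpha$. Every node of $J$ adjacent to the support of $\gamma$ belongs to this support. So, if
the support meets $K(N)$, it also meets $N$. This proves \eqref{e4}.

The sum of the proper ideals in $\cF(M)$ is the kernel of $\tC^J\to\tC^J_I$. By (S2), the polynomials $\pi_I$
and $\pi'_{I'}$ are therefore proportional. By \eqref{e4}, the common kernel of the forms $\bar\alpha$ which do
not divide $\pi_\Pi/\pi_I$ is
\begin{equation}\label{e5}
U:=\mathrm{span}\{\omega_k\,:\,k\in K(M)\}=\mathrm{span}\{\omega'_{k'}\,:\,k'\in K'(M')\}.
\end{equation}
The minimal elements of $Y_M\setminus\{e\}$, which we call {\em atoms}, are the $p(a,k)$ for which the path
meets $M$ only in $a$ and meets $K$ only in $k$. Their ends $k$ form the set $K(M)$. The isomorphism
$Y_M\to Y'_{M'}$ maps atoms to atoms.

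{\bf Case 1: $K(\{a\})=\{k\}$ for some $a\in M$.}
Moving $a$ towards $k$, we may assume that $p(a,k)$ is an atom. Let $p'$ be the corresponding atom, with
end $k'$, and put $\omega'=\omega'_{k'}$. We have
\[
\tC^J_{\hat a}=\tC^J/\cI_{p(a,k)}=\tC^J/\cI'_{p'}.
\]
Let $m$ be the number of roots in $\Phi^+_{\hat a}$ which are not orthogonal to $\omega'$. Applying (S2) to
$W_{\hat a}$ and the stabilizer of $\omega'$ in it, we see that $(\omega')^m\neq0$ in this quotient. So some
$\eta\in W^{\hat k'}$ of length $m$ satisfies $\eta\not\geq p'$. Then $\eta y\not\geq p'$ for all
$y\in W_{\hat k'}$. Comparing top degrees, we get
\[
|\Phi^+_{\hat a}\setminus\Phi_J|\ \geq\ m+|\{\alpha\in\Phi^+\setminus\Phi_J\,:\,\alpha\perp\omega'\}|.
\]
Consequently, all roots outside $\Phi_J$ which are orthogonal to $\omega'$ lie in $\Phi_{\hat a}$. By \eqref{e4}
for $N=\{a\}$, they are orthogonal to $\omega_k$. Together with $J$ they span $(\omega')^\perp$, so
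$\omega_k\in\mathbb{R}\omega'$. Property (P) holds vacuously: either $a=k$, or the component of $\hat k$
containing $a$ does not meet $K$.

From now on we assume that Case~1 does not occur. Then $K\subset I$. So $\tC^J\to\tC^J_I$ is injective in
degree one, and hence also $K'\subset I'$. Call a component $P$ of $\hat a$ a {\em tail at $a$} if
$P\cup\{a\}$ is a graph of type $A$ with end node $a$.

{\bf Case 2: a tail at some $a\in M$ meets $K$.}
Choose such a tail $P$ minimal. If $P$ contained a node $b\in M$, there would be no node of $K$ beyond
$b$, and $K(\{b\})$ would be a singleton. So $P$ is a component of $I$, and $P\cap K(M)=\{k\}$, where $k$ is
the node of $P\cap K$ nearest to $a$.

The components $D$ of $I$ give a decomposition of $V^J$ into the subspaces
$V_D=\mathrm{span}\{\omega_j:j\in D\cap K\}$. Each $\Phi_D$ has a root of full support. Hence this is the
unique finest decomposition for which every linear factor of $\pi_I$ vanishes on all summands but one.
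So $V_P$ is spanned by some of the $\omega'_j$. By \eqref{e5}, the same is true for the line
$V_P\cap U=\mathbb{R}\omega_k$. Property (P) is clear.

{\bf Case 3: no tail at a node of $M$ meets $K$.}
For each $a\in M$, at most one component of $\hat a$ is not a tail, so $K$ lies in a single component of
$\hat a$. As $|K(\{a\})|\geq2$, the graph has a trivalent node, and $K$ meets exactly the two legs which do
not contain $a$ and avoids the trivalent node. Thus $W$ is simply laced, (P) is automatic, and $M$ lies
on the third leg. There are exactly two atoms $p_i=p(a,k_i)$, where $i=1,2$. Let $k'_i$ be the end of the
atom corresponding to $p_i$. By \eqref{e5}, we have $k'_1\neq k'_2$.

Put $\gamma_1=\alpha'_{k'_2}$, $\gamma_2=\alpha'_{k'_1}$ and $n_{ij}=|(\gamma_i,\omega_{k_j})|\in\mathbb{Z}$. By \eqref{e5}, all other
roots in $\Pi'$ are orthogonal to $U$. As $\Pi$ and $\Pi'$ span the same lattice,
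\begin{equation}\label{e6}
n_{11}n_{22}-n_{12}n_{21}=\pm1.
\end{equation}
The class $\sigma_{p_i}$ is invariant under the group $\Gamma_i$ generated by $W_{\hat k_i}$ and $s_{\gamma_i}$. If
$n_{ii}=1$, then $\Gamma_i=W$, which is impossible since $\tC^W=\bC$. If $n_{ii}=0$, then
$\omega_{k_i}\in\mathbb{R}\omega'_{k'_i}$ and we are done. It remains to rule out $n_{11},n_{22}\geq2$.

Let $D\neq\Pi$ be the component of $I$ containing $K$. Since $\gamma_i\in I'$, the form $\bar\gamma_i$ divides $\pi_I$.
By \eqref{e6}, the numbers $n_{i1}$ and $n_{i2}$ are coprime. So $n_{ij}$ is at most the coefficient of $k_j$ in the
highest root of $D$. This excludes $D$ of type $A$. It also excludes type $D$, where one of $k_1,k_2$ would
have coefficient $1$. In type $E_6$ all $n_{ij}$ are at most $2$, and \eqref{e6} has no solution with
$n_{11}=n_{22}=2$.

Hence $D=E_7$, $W=E_8$ and $a=8$. We may assume $k_1=2$. Then $n_{11}=2$, and $\Gamma_1$ has type $D_8$. The
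ideal $\cI_{p_1}\tC$ of $\tC$ is generated by $W_{\hat2}$-invariants, and it is also generated by
$s_{\gamma_1}$-invariants. So it is stable under $\Gamma_1$ and under the divided difference operators of
$\Gamma_1$. The quotient is therefore a module over the nil-Hecke algebra of $\Gamma_1$, which is a matrix
algebra of size $|\Gamma_1|=128\cdot8!$ over $R^{\Gamma_1}$. But the dimension of the quotient is
\[
|W_{\hat8}W_{\hat2}|=\frac{|W(E_7)|\,|W(A_7)|}{|W(A_6)|}=576\cdot8!,
\]
which is not divisible by $128\cdot8!$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{match}}\label{s4.3}

We use induction on the rank. Take $k$ and $k'$ from Lemma~\ref{ray}. Let $w_J$ be the longest element of
$W_J$. The isometry $-w_J$ preserves $J$ and acts on $\tC^J$ by signs. Replacing $\Pi'$ by $-w_J\Pi'$ if
necessary, we may assume that $\omega'_{k'}$ is a positive multiple of $\omega_k$. Then $\Pi'=x\Pi$ for some
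$x\in W_{\hat k}$. This gives a graph isomorphism $\delta_0:\Pi\to\Pi'$ with $\delta_0(k)=k'$. As $x$ acts trivially
on $\tC^{\hat k}$, the classes $\sigma_\eta$ and $\sigma'_{\delta_0(\eta)}$ are proportional for $\eta\in W^{\hat k}$.

{\bf Step 1: the fibers.}
Suppose that $N$ matches $N'$. For $\eta\in W^{\hat k}\cap Y_N$, put
\[
N_\eta=\Big\{i\in\hat k\,:\,\sum_{a\in N}(\eta^{-1}\omega_a,\alpha_i)\neq0\Big\}.
\]
For $\eta\in W^{\hat k}$ and $y\in W_{\hat k}\cap W^J$, we have $\eta y\in Y_N$ if and only if $\eta\in Y_N$ and all
descents of $y$ lie in $N_\eta$, see \cite[Section~2.1]{GP}.

The filtration in (S3) is the same for $\Pi$ and $\Pi'$. So the isomorphism $Y_N\to Y'_{N'}$ has the form
$\eta y\mapsto\delta_0(\eta)y'$, where $\cI_y=\cI'_{y'}$ in $\tC^J_{\hat k}$. Taking $\eta=p(a,k)$ and $y=e$, we get
$\delta_0(N)=N'$.

The algebra $\tC^J_{\hat k}$ is the tensor product of the $\tC^J_T$, where $T$ runs over the components of
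$\hat k$ which meet $K$. The ideals $\cI_y$ factor accordingly. For such $T$, the sets $T$ and $\delta_0(T)$ are
simple systems in $\Phi_T$ containing $J\cap T$, and we obtain:
\begin{equation}\label{e7}
N_\eta\cap T\text{ matches }\delta_0(N_\eta\cap T),\qquad\text{for all }\eta\in W^{\hat k}\cap Y_N.
\end{equation}
Note that $N_e=N\setminus\{k\}$. We also need $M_\eta$ for $\eta=p(a,k)$, where the path meets $M$ only in $a$.
Applying the reflections one at a time, we find:
\begin{itemize}
\item a node off the path lies in $M_\eta$ if and only if it lies in $M$ or is adjacent to the path;
\item if all edges of the path are simple, then no node of the path lies in $M_\eta$.
\end{itemize}

Fix $T$, and let $t\in T$ be the neighbor of $k$. If $M\not\subset T$, we can choose such a path outside $T$,
and then $M_\eta\cap T=(M\cap T)\cup\{t\}$. So in all cases \eqref{e7} provides a non-empty matched subset of
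$T$. By induction, there is a graph isomorphism $\delta_T:T\to\delta_0(T)$ which preserves $J\cap T$ and is
compatible with all matchings. The automorphism $\vartheta=\delta_0^{-1}\delta_T$ of $T$ then preserves every
subset which matches its image under $\delta_0$. In particular, it preserves all the sets $N_\eta\cap T$.

{\bf Step 2: $\vartheta(t)=t$.} There are three possibilities.

(i) Suppose $t\notin M$ and $M\not\subset T$. Then $\vartheta$ preserves both $M\cap T$ and $(M\cap T)\cup\{t\}$, so it
fixes $t$.

(ii) Suppose $t\notin M$ and $M\subset T$. By (P), we can choose $\eta=p(a,k)$ as above with only simple edges.
Then $M\setminus M_\eta=\{a\}$, so $\vartheta(a)=a$. If $\vartheta(t)\neq t$, let $c$ be the first node on the path from
$a$ to $t$ which is moved by $\vartheta$. Then $\vartheta(c)$ is off the path and adjacent to it. So
$\vartheta(c)\in M_\eta$ while $c\notin M_\eta$, a contradiction.

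(iii) Suppose $t\in M$. Put $\eta=s_ts_k$. Then $M_\eta\cap T$ contains $(M\cap T)\setminus\{t\}$ and all neighbors of
$t$ in $T$. Let $y\in W_T\cap Y_M$. We claim that $t$ is a descent of $y$ if and only if there is $z\in W_T$ with
\[
\eta z\in Y_M,\qquad y\leq\eta z,\qquad y\not\leq z.
\]
If $t$ is a descent of $y$, then $z=s_ty$ has these properties. If it is not, then $y\leq\eta z$ implies $y\leq z$
by the subword property. This proves the claim.

The relation $y\leq\eta z$ is an inclusion of ideals in $\tC^J$, and $y\leq z$ is an inclusion of ideals in
$\tC^J_T$. By Step~1, both relations carry over to the primed side. Hence $(M\cap T)\setminus\{t\}$ matches its
image under $\delta_0$. So $\vartheta$ preserves this set as well as $M\cap T$, and it fixes $t$.

{\bf Step 3: gluing.}
Define $\delta$ as $\delta_T$ on each component $T$ of $\hat k$ which meets $K$, and as $\delta_0$ on all other nodes. By
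Step~2, this is an isomorphism of Coxeter graphs. A component contained in $J$ is mapped to itself by
$\delta_0$, since it is also a component of $\hat k'$. Thus $\delta(J)=J$. If $N$ matches $N'$, then \eqref{e7} for
$\eta=e$ gives $\delta(N)=\delta_0(N)=N'$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{s4.4}

By Lemma~\ref{unfold}, we may assume that neither pair is folded. Condition (a) is sufficient, as noted
in Subsection~\ref{s2.1}. So is (b), because $\cS(W,S,W)$ is the category of $\tC^S$-modules, and conjugate
subgroups have isomorphic algebras of invariants.

Conversely, assume that the blocks are equivalent. By Lemmata~\ref{ideals} and~\ref{graded}, there is a
graded isomorphism $\tC^J\to\tC'^{J'}$ which maps $\cF(M)$ onto $\cF'(M')$. By Theorem~\ref{rigid}, it is
induced by some $tg$, and the scalar $t$ does not move homogeneous ideals. Identify $V$ with $V'$ by means
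of $g$, so that $W=W'$ and $S=S'$. Conjugating $\Pi'$ by an element of $S$, which acts trivially on $\tC^J$, we
may also assume $J=J'$. Then $M$ matches $M'$.

If $M$ is empty, then so is $M'$, and (b) holds because $\Pi$ and $\Pi'$ are conjugate under $W$. Otherwise
Proposition~\ref{match} gives (a). \qed

\section{Consequences}\label{s5}

\subsection{Reducible Weyl groups}\label{s5.1}

An arbitrary triple is a product of triples $(W_i,S_i,G_i)$ with $W_i$ irreducible. We discard the factors
with $S_i=W_i$, as they do not affect the block.

\begin{corollary}
Two arbitrary triples define equivalent blocks if and only if there is a bijection between their remaining
factors such that corresponding factors satisfy the criterion of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The basic algebra of the block is the tensor product of those of the factors, which gives sufficiency.
Conversely, Lemmata~\ref{ideals} and~\ref{graded} give a graded isomorphism which maps factors to factors
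and $\cF(M)$ onto $\cF'(M')$. Each $\cI_w$ is the tensor product of the corresponding ideals of the factors,
so the families are matched factor by factor. Unfolding does not change the graded algebra of a factor or
its family, by the proof of Lemma~\ref{unfold}. Now the argument of Subsection~\ref{s4.4} applies to each factor.
\end{proof}

\subsection{Algebras of parabolic invariants}\label{s5.2}

The case $G=W$ of Theorem~\ref{main} answers \cite[Problem~12]{MP}.

\begin{corollary}
For irreducible $W$, $W'$ and proper $S$, $S'$, the algebras $\tC^S$ and $\tC'^{S'}$ are isomorphic, as ungraded
algebras, if and only if, after unfolding, some isomorphism of Coxeter groups $W\to W'$ maps $S$ to a conjugate
of $S'$.
\end{corollary}

In type $A$, the isometries normalizing $W$ are the elements of $\pm W$. A graded automorphism defined over
$\mathbb{Q}$ has a rational scalar $t$. So Theorem~\ref{rigid} gives the classification conjectured in \cite{HH}.

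\begin{corollary}
Every graded automorphism of $H^*\big(U(n)/(U(n_1)\times\dots\times U(n_r));\mathbb{Q}\big)$ is a permutation of blocks
of equal size, followed by multiplication by $t^m$ on each $H^{2m}$ for some $t\in\mathbb{Q}^\times$.
\end{corollary}

\subsection{Weighted posets}\label{s5.3}

In \cite{MP}, the poset $G\backslash W/S$ is weighted by the number of $S$-cosets in each double coset. The blocks
$\cS(A_3,\langle s_1\rangle,\langle s_2\rangle)$ and $\cS(A_3,\langle s_2\rangle,\langle s_1\rangle)$ have isomorphic weighted posets.
They are derived equivalent, and in \cite[Subsection~3.6]{MP} they are suspected to be equivalent. By
Theorem~\ref{main}, they are not.

According to \cite[Conjecture~13]{MP}, the weighted poset should determine blocks of the form $\cS(W,S,S)$.
This is false. For $n\geq4$, the pairs $(B_n,B_{n-1})$ and $(D_n,D_{n-1})$ both give the three element chain with
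weights $1$, $2n-2$, $1$. Their algebras $\tC^S$ have top degrees $2n-1$ and $2n-2$, so the blocks are not
equivalent. The correct statement is the following.

\begin{corollary}
For irreducible $W$, $W'$ and proper $S$, $S'$, we have $\cS(W,S,S)\cong\cS(W',S',S')$ if and only if the pairs
$(W,S)$ and $(W',S')$ are isomorphic.
\end{corollary}

\begin{proof}
If $(W,S)$ is folded, then the unfolding of $(W,S,S)$ has $|\tilde K|=1<|\tilde M|$. So it is not isomorphic to any
triple $(W',S',S')$. The table in Subsection~\ref{s2.2} also shows that it determines $(W,S)$. Now apply
Theorem~\ref{main}.
\end{proof}

\end{document}
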